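\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Full Surplus Extraction with Limited Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist posts a price in each of finitely many periods to a buyer whose private value is driven by a two-state Markov chain. She has no commitment power. Over two periods she cannot beat prices announced in advance. We show that a long horizon reverses this conclusion. If persistence is high but imperfect and the players are patient, there is an equilibrium, satisfying a D1-style refinement, in which she earns the entire first-best surplus less a constant that does not depend on the horizon. When the static monopoly price serves every buyer, we find the exact level of persistence at which this becomes possible.
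\end{abstract}

\section{Introduction}

A seller who meets the same customer many times can make her prices depend on what he has bought. If his value evolves and she can sign long-term contracts, this is very profitable: a patient seller collects almost the whole surplus (Battaglini, 2005). If she cannot commit, the ratchet effect works against her, because a purchase signals a high value and invites a high price. Banchio and Yang (2021) show that over two periods this effect wipes out all gains from dynamic pricing. No equilibrium that satisfies a D1-style refinement beats the static monopoly prices. They obtain a similar conclusion for longer horizons, but only in a modified game in which the seller may commit to a price path. Does a seller in a long relationship need commitment in order to profit from evolving values?

This paper shows that she does not. The buyer moves between a low state, in which his value is a known positive number, and a high state, in which it is drawn from an arbitrary bounded distribution on higher values. The two-value Markov model that is standard in this literature is a special case. The horizon is finite, the seller only posts prices, and each unexpected action is attributed to the type who loses least by taking it. Fix any long-run distribution of values in this class, and let the state be highly but imperfectly persistent. Then there is an equilibrium in which, apart from a bounded number of final periods, the seller charges essentially the buyer's \emph{average} value and he always buys. Her revenue is within a constant of the first best. Long-term contracts and general mechanisms can therefore add only a bounded amount, however long the relationship lasts.

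Neither classical benchmark suggests this. With independent values and a unique monopoly price, backward induction gives static pricing. With constant values, static pricing is unbeatable even under commitment (Stokey, 1979; Baron and Besanko, 1984). Without commitment, a patient seller facing two constant values charges the low one in all but the last few periods (Hart and Tirole, 1988). An arbitrarily small chance that the value changes overturns this last prediction, once the horizon is long enough.

High persistence is not always needed. Suppose that the static monopoly price is the lowest value, so that static pricing is already efficient. Then we obtain a sharp dichotomy. If knowing yesterday's state would never change today's monopoly price, every equilibrium yields the static revenue. If it would strictly raise that price, the seller can take the whole surplus. The ratio of her revenue to the static revenue can be arbitrarily large.

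The source of these gains is the ratchet effect itself. A buyer whose value is low today may have a high value tomorrow, so he too wants to look like a low type. If low types are expected to refuse an offer, accepting it carries a stigma, and they do refuse. The seller must then grant a discount to make them buy. Whether she must is a matter of expectations, so her payoff is not unique. This gap is tiny, but it doubles with each step back from the deadline. Eventually there is an equilibrium in which the seller earns almost nothing. The threat of that equilibrium makes her promises credible, and credible promises are all that dynamic rent extraction requires.

Our model is closest to Kennan (2001), who studies the two-value Markov model with an infinite horizon and finds many equilibria. Taylor (2004) studies two periods. For infinite horizons, Escobar and Toikka (2013) and H\"orner, Takahashi, and Vieille (2015) prove folk-type theorems with Markovian private information and communication. Ausubel and Deneckere (1989) use a low-profit equilibrium to discipline a monopolist, an idea that we borrow. Devanur, Peres, and Sivan (2019) and Patel, Pountourakis, and Taggart (2025) obtain high revenue with constant values, through partial commitment or naive buyers. Doval and Skreta (2022) develop general mechanism design under limited commitment. Our game has a known last period, fully rational players, and no commitment at all.

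Finite-horizon folk theorems usually take multiplicity of equilibrium payoffs as a hypothesis (Beno\^it and Krishna, 1985; Marlats, 2015). Here the last period has a generically unique outcome, so the multiplicity has to be produced. The idea that small terminal stakes can be amplified backward appears in Bernheim and Dasgupta (1995), for games with continuous actions and complete information. We also use the recursive method of Abreu, Pearce, and Stacchetti (1990), and a martingale argument in the spirit of Fudenberg and Levine (1989) and Schmidt (1993).

Section~\ref{sec:model} sets up the game. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:ext} describes all equilibrium payoffs and allows more states. Section~\ref{sec:conc} discusses what remains open.

\section{Model}\label{sec:model}

There are $T$ periods. In each one the seller has a unit of a perishable good, which costs her nothing. A period begins with a public randomization device. The buyer privately learns his current value $\theta_t$, the seller posts a price $p_t\in\mathbb R$, and the buyer accepts or rejects. A sale gives the buyer $\theta_t-p_t$ and the seller $p_t$. Both discount at $\delta\in(0,1]$.

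\subsubsection*{Distributional Assumptions}

The buyer's state is $L$ or $H$. It follows a Markov chain with transition matrix $Q$, where
\[
\Pr(H\mid L)=b,\qquad \Pr(H\mid H)=a,\qquad 0<b<a<1 .
\]
The \emph{persistence} is $\rho=a-b$, and the stationary probability of $H$ is $\pi=b/(1-\rho)$. In state $L$ the value is $\ell>0$. In state $H$ it is an independent draw from a distribution $G$, whose support has minimum $m>\ell$ and maximum $h<\infty$. The distribution $G$ may be degenerate, discrete, or continuous. Successive values are affiliated. Any distribution on two or more finitely many positive values is the stationary distribution of such a process, with any persistence.

Let $\eta$ be the mean of $G$, let $\Delta=\eta-\ell$, and let $\Pi=\max_p\, p\,G(\theta\ge p)$. A belief is a probability $\mu$ of state $H$, and the prior lies in $(0,1)$. Without learning, the belief $t$ periods later is $\mu^{(t)}=\pi+\rho^t(\mu-\pi)$. We write $\mu'=\mu^{(1)}$. At belief $\mu$ the one-period monopoly revenue is $\max\{\ell,\mu\Pi\}$, and the monopoly price switches from $\ell$ to a higher price at $\mu^*=\ell/\Pi$. The \emph{static revenue} and the \emph{first-best surplus} are
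\[
\sum_{t=0}^{T-1}\delta^t\max\{\ell,\mu^{(t)}\Pi\}
\qquad\text{and}\qquad
\sum_{t=0}^{T-1}\delta^t(\ell+\mu^{(t)}\Delta).
\]
The long-run average value is $\bar p=\ell+\pi\Delta$. It strictly exceeds $\max\{\ell,\pi\Pi\}$.

\subsubsection*{Strategies, Beliefs, and Equilibrium}

The seller's strategy depends on the public history. The buyer's depends on the public history and his current value. An \emph{equilibrium} is a perfect Bayesian equilibrium with the following refinement.
\begin{quote}
After an action of the buyer that has probability zero, the seller's belief is supported on the current values for which that action entails the smallest loss, given the equilibrium continuation play.
\end{quote}

\begin{rmk}\label{rmk:d1}
Suppose the gain from accepting is strictly increasing in the value. Then the refinement attributes an unexpected rejection to the lowest value and an unexpected acceptance to the highest. These are exactly the beliefs that Banchio and Yang (2021) derive from D1. With two values, this single-crossing property holds whenever $\delta\rho<1/2$, which is the persistence bound in their multi-period result.

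At higher persistence single crossing can fail, and the refinement continues to select the most tempted type, as in Myerson (1978) and Banks and Sobel (1987). D1 could not delete such a type if the seller's possible replies included lump-sum rewards. A reward equal to his loss makes him indifferent and makes no type strictly better off.
\end{rmk}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\ell$, $G$, and $\pi$. There is $\bar\rho<1$ with the following property. Suppose that
\[
\text{\emph{(a)} }\ \bar\rho\le\rho<1, \qquad\text{or}\qquad \text{\emph{(b)} }\ \pi<\mu^*<a .
\]
Then there are constants $\bar n$, $K$, and $\bar\delta<1$ such that, for all $\delta\in[\bar\delta,1]$, all $T\ge\bar n$, and all priors:
\begin{itemize}
\item[(i)] for every $q\in[0,\bar p-(1-\delta)K]$, there is an equilibrium in which, in each of the first $T-\bar n$ periods, the price is $q$ and the buyer buys whatever his value;
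\item[(ii)] there is an equilibrium with no trade in the first $T-\bar n$ periods.
\end{itemize}
In particular, some equilibrium gives the seller the first-best surplus less a constant that is independent of $T$, $\delta$, and the prior.
\end{theorem}

The first-best surplus bounds the revenue of every long-term contract that the buyer would sign. The next result shows that both the long horizon and the persistence matter.

\begin{prop}\label{prop:bench}
\emph{(i)} If one price is the unique monopoly price at both beliefs $a$ and $b$, then for every $T$ every equilibrium yields the static revenue.
\emph{(ii)} If $T=2$ and $G$ has a unique monopoly price, then no equilibrium yields more than the static revenue.
\end{prop}
\begin{proof}
See Appendix~\ref{app:bench}.
\end{proof}

Part (ii) is the bound of Banchio and Yang in our model. Part (i) shows that condition (b) is sharp. When $\pi<\mu^*$, the outcome is static pricing if $a<\mu^*$, and full extraction is possible if $a>\mu^*$.

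An example shows where the equilibria of Theorem~\ref{thm:main} come from.

\begin{ex}\label{ex:seed}
The values are $1$ and $3$, with $b=0.12$, $a=0.52$, $\delta=1$, and prior $\pi=0.2$. Static pricing earns $1$ per period and the first best is $1.4$.
\end{ex}

With two periods left, it is an equilibrium to charge $1$ twice. But suppose the low type is expected to reject any price above $0.76$. Accepting such a price reveals a high value and raises the last price to $3$. This costs the low type $0.12\times 2=0.24$, so he does reject. The seller's best reply is to charge $0.76$. Thus there is a second equilibrium, in which she makes the buyer a gift of $0.24$.

With three periods left, let the gift follow a rejection and let no gift follow a stigmatized acceptance. The low type again holds out for a discount of $0.24$, and the seller can be made to grant both this discount and the later gift. The total gift is now $0.48$. Going further back, it grows without bound. Once it exceeds the highest value, the buyer can credibly refuse every positive price. A seller who faces this prospect will keep any promise. She can promise a spell of free goods to a buyer who pays $1.4$ every period, and a long suspension of trade to one who does not.

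This argument works as long as beliefs stay below $\mu^*$, which is case (b). In case (a) the stationary belief may be far above $\mu^*$. We then use the argument only at the pessimistic belief $b$, and carry its conclusion to other beliefs by showing that a buyer who might be of the low type earns large rents.

\begin{rmk}
The gain over static pricing is unbounded, even at low persistence. Given $M$, take $G$ with $\eta\ge 2M\Pi$; a truncated Pareto distribution with index slightly above one will do. Scale $G$ up so that $\Pi$ is large, and set $\ell=1$, $\pi=1/(2\Pi)$, and $\rho=2/\Pi$. Condition (b) holds, the long-run static revenue is $1$ per period, and $\bar p\ge M$.
\end{rmk}

\begin{rmk}
In the multi-period game of Banchio and Yang, the seller can always commit to a price path. That option guarantees her the static revenue, so it removes the punishment on which our construction rests.
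\end{rmk}

\subsection{Proof of the Main Result}

We first build a family of equilibria in which the buyer's payoff is capped (Step 1). We use it to generate large gifts (Step 2), to turn gifts into punishments (Step 3), and to turn punishments into extraction (Step 4). This proves case (b). Step 5 treats case (a).

\paragraph{Notation.} The payoff of an equilibrium is a pair $(U,V)$. Here $V$ is the seller's revenue, and $U=(U_L,U_H)$ lists the buyer's expected payoff in each initial state, before the draw from $G$. Write $[U]=U_H-U_L$ and $\mu\cdot U=U_L+\mu[U]$, so that
\[
(QU)_L=U_L+b[U],\qquad [QU]=\rho[U].
\]
Scalars are added to vectors coordinatewise. With $v=(\ell,\eta)$, define
\[
A_n=\sum_{t=0}^{n-1}\delta^t,\qquad F_n=\sum_{t=0}^{n-1}(\delta Q)^tv,\qquad C_n=F_n-\ell A_n .
\]
Thus $F_n$ is the buyer's payoff from $n$ free goods, and $C_n$ is his payoff when the price is always $\ell$. Every equilibrium of the $n$-period game with prior $\mu$ satisfies
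\begin{equation}\label{eq:basic}
U\ge0,\qquad V\ge0,\qquad V+\mu\cdot U\le\mu\cdot F_n,\qquad 0\le[U]\le[F_n].
\end{equation}
The last pair of inequalities follows by induction, since the buyer in either state can copy the current action of the other.

In the $n$-period game, a \emph{continuation at posterior} $\nu$ is a pair $(W,Y)=(\delta QU,\delta V)$, where $(U,V)$ is an equilibrium payoff of the $(n-1)$-period game with prior $\nu'$. Given continuations after acceptance and rejection, the gains from accepting $p$ are
\[
f_L=\ell-p+W^A_L-W^R_L,\qquad f_H(\theta)=\theta-p+W^A_H-W^R_H .
\]
A \emph{response} to $p$ consists of an acceptance rule, posteriors $\nu^A,\nu^R$, and continuations at these posteriors. The rule must be optimal, and the posteriors must obey Bayes' rule and the refinement. If everyone accepts, the refinement requires $\nu^R=0$ when $f_L<f_H(m)$, and $\nu^R=1$ when $f_L>f_H(m)$. If everyone rejects, it requires $\nu^A=0$ when $f_L>f_H(h)$, and $\nu^A=1$ when $f_L<f_H(h)$. Ties leave the posterior free.

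To construct an equilibrium, it suffices to assign a response to each price and exhibit a price that is best for the seller.\footnote{All public lotteries below have finite support, the seller's price is deterministic given their outcome, and her incentives are checked price by price.}

\paragraph{Step 1: Baseline equilibria.}

\begin{lemma}\label{lem:base}
For each $n$ there is a correspondence $\mu\mapsto\cE_n(\mu)$ of equilibrium payoffs on $(0,1)$, with nonempty convex values and closed graph. Every $(U,V)\in\cE_n(\mu)$ has the following properties.
\begin{itemize}
\item[(i)] It is attained by an equilibrium all of whose continuation payoffs lie in the sets $\cE$. At each first-period price posted in this equilibrium, $f_L\le0$ and $\nu^R\le\mu$.
\item[(ii)] $U\le C_n$.
\item[(iii)] If $C_{n,L}<\ell/2$, then $V\ge \ell A_n/2$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:base}.
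\end{proof}

Continuations built from $\cE_{n-1}$ are called \emph{baseline} continuations. They satisfy $W\le\delta QC_{n-1}$. We will repeatedly use the following fact.
\begin{quote}
$(*)$ \ Fix any continuation for one action, which everyone is expected to take. Then there are a posterior and a baseline continuation for the other action that satisfy the refinement.
\end{quote}
To see this, map a posterior and a continuation to the set of posteriors that the refinement allows given the continuation, together with the set of baseline continuations at the posterior. Kakutani's theorem gives a fixed point.

\paragraph{Step 2: Gifts grow geometrically.}

Call an equilibrium of the $n$-period game \emph{generous} if $U\ge C_n+2h$.

\begin{lemma}\label{lem:gift}
Suppose $a\Pi>\ell$. Let $\kappa\in(0,\ell)$, $\delta\ge3/4$, and $4h(1-\delta)\le\kappa$. There is an integer $n_1\le c\,(1+\log(1/b))$, where $c$ depends only on $\ell,G,\kappa$ and $n_1$ does not depend on $\delta$, with the following property. If $\mu^{(t)}\Pi\le\ell-\kappa$ for all $t<n_1$, then the $n_1$-period game with prior $\mu$ has two equilibria in which trade always occurs: one with $U=C_{n_1}$, and one that is generous.
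\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the set of $\mu$ with $\mu^{(t)}\Pi\le\ell-\kappa$ for all $t<n$. If $\mu\in\Lambda_n$ and $\nu\le\mu$, then $\nu'\in\Lambda_{n-1}$. Put $\sigma=\delta b(m-\ell)$ and $g_1=0$. Consider any discounts $z_n$ and gifts $g_n=\delta g_{n-1}+z_n$ with
\[
0\le z_2\le\min\{\kappa,\sigma\},\qquad 0\le z_n\le\min\{\kappa,\delta g_{n-1}\}\quad(n\ge3).
\]
We show by induction that each $\mu\in\Lambda_n$ has an equilibrium in which trade always occurs and $U=C_n+g_n$. For $n=1$, the price $\ell$ is optimal.

Let $n\ge2$. By induction, the pair
\[
W=\delta QC_{n-1}+\delta g_{n-1},\qquad Y=\delta(\ell A_{n-1}-g_{n-1})
\]
is a continuation at every posterior $\nu\le\mu$. At prices $p\le\ell-z_n$, let everyone accept, let $\nu^R=0$, and follow both actions by $(W,Y)$. The gain from accepting is $\theta-p\ge0$, so this is a response. It gives the seller $p+Y$.

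At prices $p>\ell-z_n$, follow a rejection by $(W,Y)$ and an acceptance by a baseline continuation, chosen as follows.
\begin{itemize}
\item For $n\ge3$, take the posterior and continuation given by $(*)$. Then $f_L\le\ell-p-\delta g_{n-1}<0$.
\item For $n=2$, take $\nu^A=1$. Since $a\Pi>\ell$, the last price is then at least $m$, so $f_L\le\ell-p-\sigma<0$. Also $f_H(h)-f_L\ge h-\ell-\Delta\ge0$, so $\nu^A=1$ satisfies the refinement.
\end{itemize}
If $f_H(h)\le0$, let everyone reject. Otherwise $f_H(h)>f_L$, so $\nu^A=1$, and we let the high types above the cutoff $y=p-W^A_H+W_H$ accept. In both cases $\nu^R\le\mu$, so we have a response.

We bound the seller's payoff from this response by total surplus minus the buyer's payoff. Total surplus is at most $\mu\,\E_G[\theta\mathbf 1_{\theta>y}]+\mu\cdot\delta QF_{n-1}$. The buyer gets $\mu\cdot W+\mu\,\E_G[(\theta-y)\mathbf 1_{\theta>y}]$. Since $\delta QF_{n-1}-W$ equals $Y$ in both coordinates, the seller gets at most
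\begin{equation}\label{eq:dev}
Y+\mu\,y\,G(\theta>y)\ \le\ Y+\mu\Pi\ \le\ Y+\ell-\kappa\ \le\ Y+\ell-z_n .
\end{equation}
So $\ell-z_n$ is an optimal price, and $U=C_n+g_n$.

Taking $z_n=0$ gives the first equilibrium. For the second, take each $z_n$ as large as allowed. For $n\ge 3$, the conditions on $\delta$ imply that $g_n-g_{n-1}\ge\frac12\min\{\kappa,g_{n-1}\}$ while $g_{n-1}<2h$, and that $g_n\ge2h$ thereafter. Since $g_2\ge\min\{\kappa,\frac34b(m-\ell)\}$, the gift reaches $2h$ within the stated number of periods.
\end{proof}

\paragraph{Step 3: Gifts become punishments.}

\begin{lemma}\label{lem:punish}
Let $\delta\ge1/2$ and $2h(1-\delta)\le\ell$. Suppose $e$ is a generous equilibrium of the $n_0$-period game with prior $\mu^{(j)}$. Then the $(n_0+j)$-period game with prior $\mu$ has:
\begin{itemize}
\item[(i)] a generous \emph{free} equilibrium, in which the good is traded at price zero for $j$ periods and then $e$ is played;
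\item[(ii)] an \emph{idle} equilibrium, in which there is no trade for $j$ periods and then $\tilde e$ is played. Here $\tilde e$ is any equilibrium of the same game as $e$ that gives the seller at least as much as $e$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is trivial. Let $n=n_0+j$, and let $(W,Y)$ be the continuation given by the free equilibrium at prior $\mu'$. Then $W\ge\delta QC_{n-1}+h$, so $W$ exceeds every baseline continuation by at least $h$.

Let everyone accept each $p\le0$ and reject each $p>0$. Follow the expected action by $(W,Y)$ and treat the unexpected one by $(*)$. These choices are optimal for the buyer. The seller gets at most $Y$, with equality at $p=0$. At that price $U=v+W\ge C_n+\ell+2h\delta\ge C_n+2h$. This proves (i).

For (ii), change the response to one price above $h+C_{n,H}$. Everyone rejects it, rejection is followed by the idle equilibrium at $\mu'$, and acceptance is treated by $(*)$. This price gives the seller at least $Y$, so it is optimal.
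\end{proof}

\paragraph{Step 4: Punishments support extraction.}

\begin{prop}\label{prop:reduce}
Suppose there are $n_0$, $\delta_1<1$, and a neighborhood of $\pi$ such that, for all $\delta\in[\delta_1,1]$ and all priors in the neighborhood, the $n_0$-period game has a generous equilibrium. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
Fix a generous equilibrium for each prior in the neighborhood. By \eqref{eq:basic}, its payoff satisfies $0\le U\le2hn_0$. Let $K=\Delta/(1-\rho)+2hn_0$. Choose $j_0$ so large that
\begin{itemize}
\item $\nu^{(j)}$ lies in the neighborhood for every $\nu\in[0,1]$ and every $j\ge j_0$;
\item $2hn_0\rho^{j_0}<m-\ell$ and $\ell j_0\ge2K$.
\end{itemize}
Put $\bar n=n_0+j_0$. Choose $\bar\delta\ge\delta_1$ so that Lemma~\ref{lem:punish} applies, $\bar\delta^{j_0}\ge1/2$, and $(1-\bar\delta)K\le\bar p$.

For every $n\ge\bar n$ and every prior, Lemma~\ref{lem:punish} gives a free equilibrium and an idle equilibrium, the latter with $\tilde e=e$. The idle equilibrium proves (ii). Any continuation $W^I$ built from an idle equilibrium with at least $\bar n$ periods satisfies
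\[
W^I\le2hn_0,\qquad [W^I]<m-\ell .
\]

To prove (i), we define an equilibrium $S_n(\mu)$ recursively. Let $S_{\bar n}(\mu)$ be the free equilibrium. It gives the buyer at least $\ell A_{j_0}\ge K$ in each state. For $n>\bar n$, the seller posts $q$ and everyone accepts. Acceptance is followed by $S_{n-1}(\mu')$. Rejection leads to $\nu^R=0$ and the idle equilibrium at prior $b$. Every other price is answered as in the $n$-period free equilibrium.

Let $j=n-\bar n$. Since $(Q^tv)_L=\bar p-\pi\Delta\rho^t$, accepting gives the low type at least
\[
\sum_{t=0}^{j-1}\delta^t(\bar p-\pi\Delta\rho^t-q)+\delta^jK
\ \ge\ (1-\delta)KA_j-\frac{\Delta}{1-\rho}+\delta^jK\ =\ 2hn_0 .
\]
Hence $f_L\ge0$. Moreover $f_H(m)-f_L\ge m-\ell-[W^I]>0$. So everyone is willing to accept, and $\nu^R=0$ is what the refinement requires. The seller gets $qA_j$ plus her payoff in the free equilibrium, and no deviation gives her more than the latter. This proves (i).

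Finally, take $q=\bar p-(1-\delta)K$. Revenue is at least $\bar pA_{T-\bar n}-K$, and the first-best surplus is at most $\bar pA_T+\Delta/(1-\rho)$. The difference is at most $\bar p\bar n+K+\Delta/(1-\rho)$.
\end{proof}

In case (b), let $\kappa=(\ell-\pi\Pi)/2$. Every $\mu$ near $\pi$ has $\mu^{(t)}\Pi\le\ell-\kappa$ for all $t$. Lemma~\ref{lem:gift} and Proposition~\ref{prop:reduce} therefore prove the theorem.

\paragraph{Step 5: High persistence.}

It remains to verify the hypothesis of Proposition~\ref{prop:reduce} in case (a). Let $\varepsilon=1-\rho$, so that $b=\pi\varepsilon$, and let $\delta\in[\rho,1]$. Put
\[
N=\lfloor\varepsilon^{-1/3}\rfloor,\qquad \bar\mu=(1+\pi)/2 .
\]
Note that $\mu\le\bar\mu$ implies $\mu'\le\bar\mu$. Constants in $O(\cdot)$ depend only on $\ell,G,\pi$. For small $\varepsilon$, the hypotheses of Lemma~\ref{lem:gift} (with $\kappa=\ell/2$) and of Lemma~\ref{lem:punish} hold, and
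\begin{gather*}
(\delta\rho)^N\ge\tfrac12,\qquad (1-b)^N\ge\tfrac12,\qquad C_{N,L}\le\Delta N^2b<\ell/2,\\
Nb\,\Pi\le\ell/2,\qquad \delta\rho(\Delta+h-\ell)\ge h-\ell .
\end{gather*}
Every horizon used below is $O(\log(1/\varepsilon))$, and hence at most $N$ when $\varepsilon$ is small.

We begin with a harsh punishment at the pessimistic belief $b$.

\begin{claim}\label{cl:threat}
There is $n_1=O(\log(1/\varepsilon))$ such that, for $n_1\le n\le N$, the $n$-period game with prior $b$ has an equilibrium with buyer payoff $Z_n=(\delta Q)^{n-n_1}C_{n_1}$. Moreover $[Z_n]\le hn_1$ and $Z_{n,L}\le hn_1nb$.
\end{claim}
\begin{proof}
For $t<N$ we have $b^{(t)}\le Nb$, so Lemma~\ref{lem:gift} applies at prior $b^{(n-n_1)}$. Use its two equilibria as $\tilde e$ and $e$ in Lemma~\ref{lem:punish}(ii). The bounds hold because $Z_n$ is the sum of the $n_1$ terms $(\delta Q)^t(0,\Delta)$ with $n-n_1\le t<n$, and $(Q^t)_{LH}\le tb$.
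\end{proof}

Next, baseline equilibria leave the buyer far more than this punishment does.

\begin{claim}\label{cl:rent}
There are $\gamma>0$ and $n_*$, depending only on $\ell,G,\pi$, such that every $(U,V)\in\cE_n(\mu)$ with $\mu\le\bar\mu$ and $2n_*\le n\le N$ satisfies
\[
[U]\ge\gamma n,\qquad U_L\ge\gamma bn^2/16 .
\]
\end{claim}
\begin{proof}
Take the equilibrium of Lemma~\ref{lem:base}(i). Let $\mathcal L$ be the event that the state is $L$ in all $n$ periods. Then $\Pr(\mathcal L)\ge\lambda:=(1-\bar\mu)/2$. We show that trade is frequent on $\mathcal L$.

At any public history with $r$ periods left, Lemma~\ref{lem:base}(iii) gives the seller at least $\ell r/4$. Revenue is at most expected surplus. So the conditional expected number of remaining trades is at least $c_0r$, where $c_0=\ell/(4h)$. Set
\[
M=\lceil2/c_0\rceil,\qquad J=\lceil16/(c_0\lambda)^2\rceil,\qquad n_*=M^J,\qquad r_j=\lfloor n/M^j\rfloor ,
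\]
and suppose for now only that $n_*\le n\le N$. Let $\mathcal F_j$ be the public history when $r_j$ periods are left. Let $X_j\in[0,1]$ be the number of trades in the next $r_j-r_{j+1}$ periods, divided by $r_j$. Since $r_{j+1}\le r_j/M$, we have $\E[X_j\mid\mathcal F_j]\ge c_0/2$.

The martingale $\xi_j=\Pr(\mathcal L\mid\mathcal F_j)$ lies in $[0,1]$, so $\sum_{j<J}\E(\xi_{j+1}-\xi_j)^2\le1$. Hence some $j<J$ has $\E|\xi_{j+1}-\xi_j|\le J^{-1/2}\le c_0\lambda/4$. As $X_j$ is $\mathcal F_{j+1}$-measurable,
\[
\E[X_j\mathbf 1_{\mathcal L}]=\E[X_j\xi_{j+1}]\ge\E[X_j\xi_j]-\frac{c_0\lambda}4\ge\frac{c_0\lambda}{4}.
\]
Since $r_j\ge n/(2M^J)$, the expected number of trades given $\mathcal L$ is at least $c_0\lambda n/(8M^J)$.

The high type can copy the low type's current action $x\in\{0,1\}$. This gives $[U]\ge\E\big[\Delta x+\delta\rho[\tilde U]\big]$, where $\tilde U$ is the next period's payoff vector and the expectation is over the low type's play. Iterating,
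\[
[U]\ \ge\ \Delta\,\E\Big[\sum_{t=1}^n(\delta\rho)^{t-1}x_t\ \Big|\ \mathcal L\Big]\ \ge\ \gamma n,
\qquad \gamma:=\frac{\Delta c_0\lambda}{16M^J}.
\]

For the second bound, Lemma~\ref{lem:base}(i) says that the low type is willing to reject. So $U_L$ is an average of terms $\delta(\tilde U_L+b[\tilde U])$, where $\tilde U$ is a payoff from $\cE_{n-1}$ at a prior no greater than $\bar\mu$. Iterating and using the first bound, for $n\ge 2n_*$,
\[
U_L\ \ge\ \delta^nb\gamma\sum_{r=n_*}^{n-1}r\ \ge\ \gamma bn^2/16 .\qedhere
\]
\end{proof}

Finally, we use the punishment of Claim~\ref{cl:threat} to drive the price to zero at every prior $\mu\le\bar\mu$.

\begin{claim}\label{cl:ignite}
There is $n_0=O(\log(1/\varepsilon))$, independent of $\delta$, such that the $n_0$-period game has a generous equilibrium for every prior $\mu\le\bar\mu$.
\end{claim}
\begin{proof}
Let $n_2=\max\{2n_*,\lceil16h(n_1+2)/\gamma\rceil\}$. For $n_2\le n\le N$ and $\mu\le\bar\mu$, we construct an equilibrium with buyer payoff $U^n(\mu)$ such that $w^n(\mu):=\delta Q(U^n(\mu)-Z_n)$ satisfies
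\begin{equation}\label{eq:inv}
[w^n(\mu)]\ge h-\ell,\qquad w^n_L(\mu)\ge\min\{(3/2)^{n-n_2}bh,\ \ell\}.
\end{equation}
For $n=n_2$, take any baseline equilibrium. Claims~\ref{cl:threat} and~\ref{cl:rent} give $U_L\ge Z_{n_2,L}$ and $[U-Z_{n_2}]\ge2h$, which imply \eqref{eq:inv}.

For $n>n_2$, write $w=w^{n-1}(\mu')$ and set $p_n=\max\{\ell-w_L,0\}$. Let everyone accept each $p\le p_n$ and reject each $p>p_n$. Follow the expected action by the equilibrium with payoff $U^{n-1}(\mu')$. Attribute the unexpected action to the low type, and follow it by the equilibrium of Claim~\ref{cl:threat}. These are responses:
\begin{itemize}
\item For $p\le p_n$, we have $f_L=\ell-p+w_L>0$ and $f_H(m)=m-p+w_H>f_L$.
\item For $p>p_n$, we have $f_L=\ell-p-w_L<0$ and $f_H(h)=h-p-w_H\le f_L$.
\end{itemize}
The seller's continuation payoff does not depend on her price, so $p_n$ is optimal.

Now $U^n(\mu)-Z_n=v-p_n+w$. Therefore
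\[
[w^n(\mu)]=\delta\rho(\Delta+[w])\ge h-\ell,\qquad
w^n_L(\mu)\ge\delta\big(w_L+\min\{w_L,\ell\}\big)\ge\tfrac32\min\{w_L,\ell\},
\]
which proves \eqref{eq:inv}.

By \eqref{eq:inv}, there is $n_3=O(\log(1/\varepsilon))$ such that $p_n=0$ for all $n>n_3$ and $\mu\le\bar\mu$. For these $n$,
\[
U^n(\mu)-C_n=\ell+\delta Q\big(U^{n-1}(\mu')-C_{n-1}\big).
\]
Since $U^{n_3}-C_{n_3}\ge-hn_3$, it follows that $U^{n_3+j}-C_{n_3+j}\ge\ell j/2-hn_3$. Take $j=\lceil2h(n_3+2)/\ell\rceil$ and $n_0=n_3+j$.
\end{proof}

Claim~\ref{cl:ignite} and Proposition~\ref{prop:reduce} prove case (a). \hfill\textit{Q.E.D.}

\section{Extensions}\label{sec:ext}

\subsection{All Equilibrium Payoffs}

By \eqref{eq:basic}, the ex ante payoffs of any equilibrium lie in the triangle where both players get at least zero and their sum is at most the first-best surplus.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, every point of this triangle is within a constant of an equilibrium payoff. The constant does not depend on $T$, $\delta$, or the prior.
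\end{cor}
\begin{proof}
The largest $q$, the price $q=0$, and part (ii) of the theorem give equilibria within a constant of the three vertices. Randomize publicly among them.
\end{proof}

In particular, a patient seller's average revenue can be close to zero, although the buyer's value is known to be at least $\ell$.

\subsection{More States}

Case (b) does not depend on having two states. Let the value itself be a Markov chain on $\ell=v_1<\dots<v_k=h$. Suppose its transition matrix $Q$ has positive entries, and its rows increase in first-order stochastic dominance. Let $\pi$ now denote the stationary distribution and $\bar p=\pi\cdot v$. Priors have full support. Define
\[
\alpha=\max_{i<j}\frac{(Qv)_j-(Qv)_i}{v_j-v_i},\qquad
\beta=\frac{\alpha}{1-\alpha},\qquad
\Phi(\mu)=\max_{i\ge2}\sum_{j\ge i}\mu_j\big(v_i+\beta(v_j-v_i)\big).
\]

\begin{theorem}\label{thm:states}
Suppose $\alpha<1/2$, $\Phi(\pi)<v_1$, and $v_1$ is not a monopoly price for the second row of $Q$. Then the conclusions of Theorem~\ref{thm:main} hold.
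\end{theorem}

For example, the hypotheses hold for $v=(1,4,5)$ when the buyer keeps his value with probability $0.3$ and otherwise redraws it from $(0.9,0.05,0.05)$. They also hold for every monotone chain near this one. Single crossing holds throughout, so the off-path beliefs are exactly those of Banchio and Yang.

\begin{proof}
We repeat Steps 1--4 with $k$-vectors, ordering beliefs by first-order stochastic dominance. The last part of \eqref{eq:basic} becomes the statement that $U$ and $F_n-U$ are nondecreasing. Since $Q$ preserves monotonicity, $(Q^tv)_j-(Q^tv)_i\le\alpha^t(v_j-v_i)$ for $i<j$. Thus every continuation has $0\le W_j-W_i\le\beta(v_j-v_i)$, and the gains from accepting satisfy
\begin{equation}\label{eq:sc}
f_j-f_i\ge(1-\beta)(v_j-v_i)>0 .
\end{equation}

\emph{Responses.} By \eqref{eq:sc}, an acceptance rule is described by the mass $u\in[0,1]$ of lowest types who reject. The posteriors are the two truncations of $\mu$. The refinement completes them continuously, with $\nu^R$ concentrated on $v_1$ at $u=0$ and $\nu^A$ concentrated on $v_k$ at $u=1$. Apply Kakutani's theorem to the best reply $[\mu(f<0),\mu(f\le0)]$ and the two continuation correspondences. This gives a response to each price, and the set of responses is closed. Each response has $\nu^R\le\mu$, and everyone accepts if $f_1>0$. These facts replace Lemma~\ref{lem:sorted} in the proof of Lemma~\ref{lem:base}. Fact $(*)$ is immediate.

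\emph{Gifts.} In Lemma~\ref{lem:gift}, define $\Lambda_n$ by $\Phi(\mu Q^t)\le\ell-\kappa$ for $t<n$, and let $\sigma=\delta(1-Q_{11})(v_2-v_1)$. Since $\Phi$ is monotone, $\nu\le\mu\in\Lambda_n$ still implies $\nu Q\in\Lambda_{n-1}$. For $p>\ell-z_n$, apply the fixed-point argument with $(W,Y)$ after rejection and baseline continuations after acceptance. For $n\ge3$ we have $f_1<0$ as before. For $n=2$, restrict $u$ to $[\mu_1,1]$. Then $\nu^AQ$ dominates the second row of $Q$, so the last price is at least $v_2$. This gives $f_1<0$, so best replies respect the restriction.

If $v_i$ is the lowest value that accepts, then $i\ge2$ and $f_i\ge0$. The accounting behind \eqref{eq:dev}, together with \eqref{eq:sc}, bounds the seller's payoff by $Y+\Phi(\mu)\le Y+\ell-\kappa$. The same bound holds if nobody accepts. With $\kappa=(\ell-\Phi(\pi))/2$, all the sets $\Lambda_n$ contain a fixed neighborhood of $\pi$, because $Q$ does not increase total variation distance.

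\emph{Extraction.} Lemma~\ref{lem:punish} is unchanged. In Proposition~\ref{prop:reduce}, replace $\Delta/(1-\rho)$ by $\sum_t\max_i|(Q^tv)_i-\bar p|<\infty$. The condition on $[W^I]$ is no longer needed, by \eqref{eq:sc}.
\end{proof}

\section{Conclusion}\label{sec:conc}

In a two-period relationship the ratchet effect leaves the seller nothing to gain from dynamic pricing. In a long one, the same effect can supply the punishments that substitute for commitment. Posted prices then achieve what the best long-term contract does, up to a constant, although the horizon is finite and off-path beliefs are tightly restricted.

Our theorems describe what can happen in equilibrium, and the same games also have equilibria with very low revenue. A long-horizon version of the static bound therefore needs a selection criterion that goes beyond off-path beliefs, or further restrictions on the value process. We leave three cases open: intermediate persistence when $\pi>\mu^*$, highly persistent chains with more than two states, and value distributions with no atom at the bottom. Our construction also uses public randomization, and we do not know whether it can be dispensed with.

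\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:bench}}\label{app:bench}

(i) From period 2 on, beliefs lie in $[b,a]$, where the given price is the unique monopoly price. Suppose that it is posted at all later histories. Then the buyer's continuation payoff does not depend on his action, so he acts myopically. The seller's continuation payoff is linear in her belief, so its expectation does not depend on her price. She therefore earns the current monopoly revenue. Backward induction completes the proof.

(ii) The last price is $\ell$ or the monopoly price $p_G$ of $G$. Let $\lambda_A$ and $\lambda_R$ be the probabilities that it is $\ell$ after an acceptance and a rejection. Let $d=\Delta-\E_G(\theta-p_G)_+$, and note that $d\ge\Pi-\ell>0$.

Suppose $\lambda_A>\lambda_R$. Then $f_H(\theta)>f_L$ for all $\theta$, so $\nu^A>\nu^R$ both on and off the path. But then $\lambda_A>0$ forces $\lambda_R=1$, a contradiction. Hence $\zeta=\lambda_R-\lambda_A\ge0$.

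Let $x_L,x_H$ be the acceptance probabilities in the two states. If $x_L=0$, revenue is
\[
\delta\big(\lambda_R\ell+(1-\lambda_R)\mu'\Pi\big)+\mu x_H\big(p+\delta\zeta(a\Pi-\ell)\big).
\]
Only values of at least $p+\delta\zeta ad$ accept, and $ad\ge a\Pi-\ell$. So the second term is at most $\mu\Pi$.

If $x_L>0$, then $p\le\ell$. With $X=(1-\mu)x_L+\mu x_H$, revenue is
\[
\delta\big(\lambda_A\ell+(1-\lambda_A)\mu'\Pi\big)+pX
+\delta\zeta\big((1-\mu)(1-x_L)(\ell-b\Pi)+\mu(1-x_H)(\ell-a\Pi)\big).
\]
If $\zeta>0$, then $\lambda_A<1$, so $a\Pi\ge\ell$. The last two terms therefore sum to at most $\ell X+\ell(1-\mu)(1-x_L)\le\ell$. In both cases the first term is at most $\delta\max\{\ell,\mu'\Pi\}$. \qed

\subsection{Proof of Lemma~\ref{lem:base}}\label{app:base}

Because single crossing may fail, we first show that some response always orders the two states in the natural way.

Let $\cK$ be a correspondence from posteriors in $[0,1]$ to pairs $(W,Y)$, with nonempty convex values and compact graph. Abbreviate $r=\nu^R$ and $s=\nu^A$. Describe an acceptance rule by the probabilities $x=(x_L,x_H)$ and a marginal high value $y\in[m,h]$, and put $X=(1-\mu)x_L+\mu x_H$ and $f_H=f_H(y)$. Given continuations in $\cK(r)$ and $\cK(s)$, call these data \emph{sorted} if:
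\begin{itemize}
\item[(S1)] $r\le\mu\le s$; \ $\mu x_H=sX$; \ $\mu(1-x_H)=r(1-X)$; \ and $G(\theta>y)\le x_H\le G(\theta\ge y)$.
\item[(S2)] For $\omega\in\{L,H\}$: $x_\omega>0$ implies $f_\omega\ge0$, and $x_\omega<1$ implies $f_\omega\le0$.
\item[(S3)] $f_L\le f_H$; \ $r>0$ implies $f_H\le\max\{f_L,0\}$; \ and $s<1$ implies $f_L\ge\min\{f_H,0\}$.
\end{itemize}
Condition (S1) contains Bayes' rule, and it forces $y=m$ when $x_H=1$ and $y=h$ when $x_H=0$. Then (S2) is the buyer's optimality, and (S3) implies the refinement. So sorted data form a response whenever $\cK$ consists of continuations. All three conditions are preserved under limits of $(\mu,p)$ and the data.

\begin{lemma}\label{lem:sorted}
For every $\mu\in(0,1)$ and every $p$, sorted data exist.
\end{lemma}

\begin{proof}
First suppose that $\cK$ is a continuous function. Define
\[
\varphi=f_H-\max\{f_L,0\},\qquad \psi=f_L-\min\{f_H,0\}.
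\]
Map $(r,s,x,y)\in[0,\mu]\times[\mu,1]\times[0,1]^2\times[m,h]$ to the following set. The new $r$ is the projection of $r-\varphi$ on $[0,\mu]$, and the new $s$ is the projection of $s-\psi$ on $[\mu,1]$. The new $x$ is any solution of the two equations in (S1) given $(r,s)$. The new $y$ is any solution of the last condition in (S1) given $x_H$. This map has nonempty convex values and closed graph, so it has a fixed point. There (S1) holds, and
\[
r>0\Rightarrow\varphi\le0,\qquad r<\mu\Rightarrow\varphi\ge0,\qquad
s<1\Rightarrow\psi\ge0,\qquad s>\mu\Rightarrow\psi\le0 .
\]

Suppose $r=s=\mu$. The two continuations then coincide, so $f_H-f_L=y-\ell>0$. Now $\varphi\le0$ gives $f_H\le0$, and hence $\psi=f_L-f_H<0$, a contradiction. Thus $r<s$ and $X=(\mu-r)/(s-r)$. Either $r<\mu$ or $s>\mu$, and each implies $f_L\le f_H$. So (S3) holds.

For (S2), note that $X>0$ implies $r<\mu$ and hence $f_H\ge0$. Likewise $X<1$ implies $s>\mu$ and hence $f_L\le0$. This covers $x_H>0$ and $x_L<1$. If $x_H<1$, then $X<1$ and $r>0$, so $f_H\le\max\{f_L,0\}=0$. If $x_L>0$, then $X>0$ and $s<1$, so $f_L\ge\min\{f_H,0\}=0$.

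For general $\cK$, choose a selection on a grid, interpolate linearly, and apply the previous case. Let the mesh go to zero along a convergent subsequence. The limiting continuations lie in $\cK$, because $\cK$ has convex values and compact graph.
\end{proof}

We now construct $\cE_n$. Let $\cE_0(\mu)=\{(0,0)\}$. Given $\cE_{n-1}$, let
\[
\cK(\nu)=\{(\delta QU,\delta V):(U,V)\in\cE_{n-1}(\nu')\}.
\]
Its graph is compact, by \eqref{eq:basic} and because $\nu'\in[b,a]$. In a sorted response the seller gets $X(p+Y^A)+(1-X)Y^R$. Let $\underline V(\mu,p)$ be the minimum of this payoff over sorted responses to $p$. The minimum is attained and is lower semicontinuous in $\mu$. Hence $\underline V(\mu)=\sup_p\underline V(\mu,p)$ is also lower semicontinuous.

Call a price and a sorted response \emph{tight} if $f_L\le0$. Tight prices are bounded below. At all sufficiently high prices everyone rejects, and the same data remain sorted at one fixed high price. So the payoffs of tight pairs form a compact set, with closed graph in $\mu$.

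If a sorted response is not tight, then $f_H\ge f_L>0$ and everyone accepts. Raising the price by $f_L$ makes it tight and raises the seller's payoff. Therefore some tight pair gives the seller at least $\underline V(\mu)$.

Define $\cE_n(\mu)$ as the convex hull of the payoffs of tight pairs that give the seller at least $\underline V(\mu)$. It is nonempty, and its graph is closed because $\underline V$ is lower semicontinuous. Each such pair is part of an equilibrium: answer every other price with the sorted response that is worst for the seller. Public randomization gives the convex hull. This proves (i).

For (ii), tightness and induction give $U_L=W^R_L\le(\delta QC_{n-1})_L=C_{n,L}$. Then $U_H\le C_{n,H}$ follows from $[U]\le[F_n]=[C_n]$.

For (iii), consider the price $\ell/2$. Every sorted response has $f_L\ge\ell/2-C_{n,L}>0$, so everyone accepts. By induction, $\underline V(\mu)\ge\ell/2+\delta\ell A_{n-1}/2=\ell A_n/2$. \qed

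\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}\small
\item Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring,'' \emph{Econometrica}, 58, 1041--1063.
\item Ausubel, L. and R. Deneckere (1989): ``Reputation in Bargaining and Durable Goods Monopoly,'' \emph{Econometrica}, 57, 511--531.
\item Banchio, M. and F. Yang (2021): ``Dynamic Pricing with Limited Commitment,'' arXiv:2102.07742.
\item Banks, J. and J. Sobel (1987): ``Equilibrium Selection in Signaling Games,'' \emph{Econometrica}, 55, 647--661.
\item Baron, D. and D. Besanko (1984): ``Regulation and Information in a Continuing Relationship,'' \emph{Information Economics and Policy}, 1, 267--302.
\item Battaglini, M. (2005): ``Long-Term Contracting with Markovian Consumers,'' \emph{American Economic Review}, 95, 637--658.
\item Beno\^it, J.-P. and V. Krishna (1985): ``Finitely Repeated Games,'' \emph{Econometrica}, 53, 905--922.
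\item Bernheim, B. D. and A. Dasgupta (1995): ``Repeated Games with Asymptotically Finite Horizons,'' \emph{Journal of Economic Theory}, 67, 129--152.
\item Devanur, N., Y. Peres, and B. Sivan (2019): ``Perfect Bayesian Equilibria in Repeated Sales,'' \emph{Games and Economic Behavior}, 118, 570--588.
\item Doval, L. and V. Skreta (2022): ``Mechanism Design with Limited Commitment,'' \emph{Econometrica}, 90, 1463--1500.
\item Escobar, J. and J. Toikka (2013): ``Efficiency in Games with Markovian Private Information,'' \emph{Econometrica}, 81, 1887--1934.
\item Fudenberg, D. and D. Levine (1989): ``Reputation and Equilibrium Selection in Games with a Patient Player,'' \emph{Econometrica}, 57, 759--778.
\item Hart, O. and J. Tirole (1988): ``Contract Renegotiation and Coasian Dynamics,'' \emph{Review of Economic Studies}, 55, 509--540.
\item H\"orner, J., S. Takahashi, and N. Vieille (2015): ``Truthful Equilibria in Dynamic Bayesian Games,'' \emph{Econometrica}, 83, 1795--1848.
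\item Kennan, J. (2001): ``Repeated Bargaining with Persistent Private Information,'' \emph{Review of Economic Studies}, 68, 719--755.
\item Marlats, C. (2015): ``A Folk Theorem for Stochastic Games with Finite Horizon,'' \emph{Economic Theory}, 58, 485--507.
\item Myerson, R. (1978): ``Refinements of the Nash Equilibrium Concept,'' \emph{International Journal of Game Theory}, 7, 73--80.
\item Patel, R., E. Pountourakis, and S. Taggart (2025): ``Repeated Sales with Heterogeneous Buyer Sophistication,'' arXiv:2510.13088.
\item Schmidt, K. (1993): ``Commitment through Incomplete Information in a Simple Repeated Bargaining Game,'' \emph{Journal of Economic Theory}, 60, 114--139.
\item Stokey, N. (1979): ``Intertemporal Price Discrimination,'' \emph{Quarterly Journal of Economics}, 93, 355--371.
\item Taylor, C. (2004): ``Consumer Privacy and the Market for Customer Information,'' \emph{RAND Journal of Economics}, 35, 631--650.
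\end{list}

\end{document}
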